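\documentclass[onecolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Stable Josephson oscillations of nearly full amplitude in a pancake Bose-gas condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-mode model predicts that Josephson oscillations have their largest amplitude in a pancake trap, but extended junctions are known to suffer from modulational instability. We study this conflict in the three-dimensional Gross-Pitaevskii equation at small aspect ratio. We show that stability is decided by the sign of a single eigenvalue that does not depend on the aspect ratio. In an ordinary double well the full-amplitude oscillation is unstable above an explicit atom number. Our main result is that this limit can be removed by shaping the axial potential. We construct static junctions, made of two main wells and three narrow, almost empty ones, whose oscillation has amplitude arbitrarily close to unity and is stable in the pancake limit for every atom number. We also prove a power-law lower bound on its lifetime under general three-dimensional perturbations.
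\end{abstract}

\maketitle

\section{Introduction}

We consider a condensate at zero temperature that tunnels back and forth between two wells. The observed quantity is the relative population $\eta(t)$, whose amplitude is limited by the repulsion between the atoms~\cite{Raghavan}. Williams~\cite{Williams} calculated the largest amplitude $\eta_{\max}$ of the two-mode model for a range of traps. He found that it is optimized by a small aspect ratio $\lambda=\omega_\rho/\omega_z$, with $\eta_{\max}=0.85$ for $10^4$ atoms of $^{87}$Rb at $\lambda=0.002$. At fixed atom number that model gives $\eta_{\max}\to1$ as $\lambda\to0$.

Josephson oscillations have since been observed~\cite{Albiez,Levy}, and the two-mode model has been refined~\cite{Ananikian,Jezek}. These models contain no radial excitations, although in a pancake such excitations are slower than the tunneling. Bouchoule~\cite{Bouchoule} showed for elongated junctions that the uniform oscillation is modulationally unstable. Her approximate condition for stability at large amplitude is that the weak trap frequency be at least of the order of the Josephson frequency. This is the opposite of the pancake limit. Related instabilities are analyzed in Ref.~\cite{Batini}. Flat-bottomed traps reduce the dephasing caused by a nonuniform density~\cite{Mennemann}, but Bouchoule's instability is present at uniform density too.

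The purpose of this paper is to obtain large amplitude and stability together. We work with the three-dimensional Gross-Pitaevskii (GP) equation for small $\lambda$, and allow any ratio of interaction energy to radial level spacing. The symmetric and antisymmetric axial modes then act as the two components of a mixture. In an ordinary double well they are immiscible, and we prove that the oscillation loses amplitude above an atom number independent of $\lambda$. We then show that narrow auxiliary wells can make the modes miscible while holding almost no atoms. This gives stable oscillations with amplitude as close to unity as desired, for every atom number. To our knowledge, neither this construction nor a stability proof in this regime has been given before.

Several ingredients are known. Averaging over a strongly confined direction was developed by Ben Abdallah, Castella, and M\'ehats~\cite{BCM}. The instability caused by the factor two in cross-phase modulation is familiar in optics~\cite{Agrawal}. The miscibility criterion~\cite{Timmermans}, its modification by confinement~\cite{Wen,Liu}, and binary states with a common profile~\cite{Sinatra} come from the theory of mixtures. We also use local smoothing for the oscillator~\cite{Yajima} and Grenier's passage from linear to nonlinear instability~\cite{Grenier}. We prove the versions that we need.

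\section{Derivation of Model}

Let $N$ atoms with scattering length $a>0$ move in the potential $\frac12m\omega_\rho^2\rho^2+\hbar\omega_zW(z/\ell)$, where $\ell=\sqrt{\hbar/m\omega_z}$. The axial potential $W$ is even, bounded below, and confining. It is locally bounded, except that we allow hard walls and finitely many $\delta$-function barriers. The harmonic trap with a Gaussian barrier of Ref.~\cite{Williams} is an example. We measure $z$ in units of $\ell$, $\rho$ in units of $\sqrt{\hbar/m\omega_\rho}$, and time in units of $1/\omega_\rho$. The GP equation for the normalized wave function is then
\begin{equation}
i\partial_t\Phi=\big[\lambda^{-1}H_z+h+\gamma|\Phi|^2\big]\Phi,\qquad \gamma=4\pi Na/\ell, \label{GP}
\end{equation}
with $H_z=-\frac12\partial_z^2+W$ and $h=-\frac12\nabla_\rho^2+\frac12\rho^2$. Note that $\gamma$ does not depend on $\lambda$.

We shift $W$ so that the levels of $H_z$ are $0=e_0<e_1=\Delta<e_2<\cdots$. The real normalized eigenfunctions are $\varphi_j$, with $\varphi_0,\varphi_1>0$ for $z>0$. We define
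\begin{equation}
U_{jk}=\int\varphi_j^2\varphi_k^2\,dz,\qquad I=\int|\varphi_0\varphi_1|\,dz\le1,\qquad \eta(t)=\int{\rm sgn}(z)\,|\Phi|^2\,d{\bf r}.
\end{equation}
The amplitude $\mathcal A(t)$ is the maximum of $\eta$ over one Josephson period $[t,t+2\pi\lambda/\Delta]$. Our results on $\mathcal A$ hold equally for the maximum of $-\eta$. We use two nonresonance conditions, of which the second implies the first:
\begin{itemize}
\item[(R1)] $e_j\ne2\Delta$ for all $j$.
\item[(R2)] For some $\nu>0$, $|e_j-e_k|\ge\nu$ when $j\ne k$, and $|e_j-e_k-\Delta|\ge\nu$ when $(j,k)\ne(1,0)$.
\end{itemize}

Write $\|\cdot\|$ for the $L^2$ norm. Let $D$, $\Sigma$, and $X$ be the spaces of functions of $z$, of $(x,y)$, and of ${\bf r}$ with norms $\|(1+H_z)^{1/2}f\|$, $\|hf\|$, and $\|h(1+H_z)^{1/2}f\|$. In each of them the norm of a product is at most a constant times the product of the norms. For $D$ this follows from $H^1(\mathbb R)\subset L^\infty$. For $\Sigma$ and $X$ it follows from the Sobolev embeddings of $H^2(\mathbb R^2)$, which also hold for $D$-valued functions. The linear flow in (\ref{GP}) preserves the norm of $X$. Hence (\ref{GP}) has a unique solution in $X$ for as long as this norm stays bounded. Constants $c,C>0$ may depend on $W$ and $\gamma$, but not on $\lambda$.

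\subsection{Averaged two-mode equations}

Put $\tau=t/\lambda$ and consider
\begin{equation}
\Psi=\psi_0(x,y,t)\,\varphi_0(z)+e^{-i\Delta\tau}\psi_1(x,y,t)\,\varphi_1(z), \label{ansatz}
\end{equation}
where, with $n_j=|\psi_j|^2$,
\begin{equation}
\begin{aligned}
i\partial_t\psi_0&=\big[h+\gamma(U_{00}n_0+2U_{01}n_1)\big]\psi_0,\\
i\partial_t\psi_1&=\big[h+\gamma(U_{11}n_1+2U_{01}n_0)\big]\psi_1 .
\end{aligned}\label{avg}
\end{equation}
These equations conserve $N_j=\int n_j$ and an energy whose terms are all positive. Solutions in $\Sigma$ are global, by the argument of Ref.~\cite{BG}. Indeed, the energy bounds the $H^1$ norm, so that $\|\psi\|_\infty^2\le C\ln(2+\|\psi\|_\Sigma)$. The cubic terms are bounded in $\Sigma$ by $C\|\psi\|_\infty^2\|\psi\|_\Sigma$, and Gronwall's inequality applies.

\begin{lemma}\label{lavg}
Assume (R1). Let $\psi_0,\psi_1\in\Sigma$ solve (\ref{avg}), and let $\Phi$ solve (\ref{GP}) with $\Phi(0)=\Psi(0)$. As $\lambda\to0$, uniformly on every bounded time interval,
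\begin{equation}
\|\Phi-\Psi\|_X\to0,\qquad \mathcal A(t)\to2I\,|\langle\psi_0(t),\psi_1(t)\rangle| .
\end{equation}
\end{lemma}

\pf With $A=\psi_0\varphi_0$ and $B=\psi_1\varphi_1$,
\begin{equation}
|\Psi|^2\Psi=(|A|^2+2|B|^2)A+e^{-i\Delta\tau}(|B|^2+2|A|^2)B+e^{i\Delta\tau}A^2B^*+e^{-2i\Delta\tau}B^2A^* .
\end{equation}
Equations (\ref{avg}) account for the $\varphi_0$ component of the first term and the $\varphi_1$ component of the second. So $\Psi$ solves (\ref{GP}) up to a residual $\sum_{k=-1}^2e^{-ik\Delta\tau}R_k(t)$. Each $R_k$ is continuous in $X$ and, by (R1), has no component in an eigenspace $e_j=k\Delta$. Its contribution to Duhamel's formula has the norm of
\[
\int_0^te^{is(H_z-k\Delta)/\lambda}\,e^{ish}R_k(s)\,ds .
\]
If $e^{ish}R_k(s)$ is replaced by a step function, this is $O(\lambda)$. Uniform approximation by step functions shows that it tends to zero. Gronwall's inequality then gives the first claim. The second follows because the relative population of $\Psi$ is $2I\,{\rm Re}[e^{-i\Delta\tau}\langle\psi_0,\psi_1\rangle]$. \epf

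\subsection{Oscillation with a rigid radial profile}

From now on we assume that $U_{00}-2U_{01}$ and $U_{11}-2U_{01}$ are nonzero and have the same sign. Then there are unique $p,q>0$ with $p+q=1$ and
\begin{equation}
p\,(U_{00}-2U_{01})=q\,(U_{11}-2U_{01})\equiv S. \label{S}
\end{equation}
Consequently $pU_{00}+2qU_{01}=qU_{11}+2pU_{01}\equiv G>0$. We call the junction miscible if $S>0$ and immiscible if $S<0$.

Let $u>0$ be the normalized two-dimensional GP ground state~\cite{LSY}, which is radial, smooth, and rapidly decreasing. It satisfies
\begin{equation}
Lu=0,\qquad L=h+\gamma Gu^2-\mu .
\end{equation}
Since $u>0$, we have $L\ge0$, and $L$ has a gap $\kappa>0$ above its ground state $u$. The pair $(\psi_0,\psi_1)=e^{-i\mu t}(\sqrt p\,u,\sqrt q\,u)$ solves (\ref{avg}). It corresponds to
\begin{equation}
\Phi_*=e^{-i\mu t}\,u\,\zeta,\qquad \zeta=\sqrt p\,\varphi_0+\sqrt q\,e^{-i\Delta\tau}\varphi_1 ,
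\end{equation}
whose relative population is
\begin{equation}
\eta_*\cos(\Delta t/\lambda),\qquad \eta_*=2\sqrt{pq}\,I . \label{etastar}
\end{equation}
For two well-separated wells $\varphi_0^2\simeq\varphi_1^2$, so $p\simeq\frac12$ and $\eta_*\simeq1$. This is the full-amplitude oscillation that the two-mode model predicts in a pancake.

\subsection{Small deviations}

Write the deviation of $e^{i\mu t}(\psi_0,\psi_1)$ from the rigid solution as $(\sqrt p,\sqrt q)\,w_G+(\sqrt q,-\sqrt p)\,w_S$. The linearization of (\ref{avg}) couples the real parts of the two components through the matrix
\[
2\gamma u^2\begin{pmatrix}pU_{00}&2\sqrt{pq}\,U_{01}\\2\sqrt{pq}\,U_{01}&qU_{11}\end{pmatrix}.
\]
By (\ref{S}), the two vectors above are its eigenvectors, with eigenvalues $2\gamma u^2G$ and $2\gamma u^2S$. The channels therefore decouple:
\begin{equation}
i\partial_tw=Lw+2\gamma g\,u^2\,{\rm Re}\,w,\qquad g=G\ \text{or}\ S. \label{chan}
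\end{equation}
We define the stability index
\begin{equation}
\sigma=\min_{w\perp u,\ \|w\|=1}\langle w,(L+2\gamma Su^2)w\rangle . \label{sigma}
\end{equation}
It does not depend on $\lambda$. If $S>0$, then $\sigma\ge\kappa>0$ for every atom number.

\begin{lemma}\label{lchan}
If $\sigma>0$, the propagators of (\ref{chan}) have norm at most $C(1+t)$ on $\Sigma$. If $\sigma<0$, there is $\Gamma>0$ such that their norms are at most $Ce^{\Gamma t}$, and the channel $g=S$ has a solution $e^{\Gamma t}w_*$ with $w_*\notin\mathbb Cu$.
\end{lemma}

\pf Put $w=w_R+iw_I$. Then $\dot w_R=Lw_I$ and $\dot w_I=-(L+2\gamma gu^2)w_R$, so $\alpha=\langle u,w_R\rangle$ is constant. Define $\xi\perp u$ by $w_R=\alpha u+L^{1/2}\xi$. It obeys
\begin{equation}
\ddot\xi+\mathcal M\xi=-2\gamma g\alpha L^{1/2}u^3,\qquad \mathcal M=L^2+2\gamma gL^{1/2}u^2L^{1/2}.
\end{equation}
The second term of $\mathcal M$ is bounded relative to $L$. Hence $\mathcal M$ is self-adjoint on $u^\perp$, with the domain of $L^2$ and discrete spectrum. Its lowest eigenvalue is positive for $g=G$, and has the sign of $\sigma$ for $g=S$. By interpolation,
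\[
\|Lw_R\|+\|Lw_I\|=\|L^{3/2}\xi\|+\|L^{1/2}\dot\xi\|
\]
is equivalent to $\|(\mathcal M+C)^{3/4}\xi\|+\|(\mathcal M+C)^{1/4}\dot\xi\|$. Expanding in eigenvectors of $\mathcal M$, we see that this norm is bounded if $\mathcal M>0$, and is $O(e^{\Gamma t})$ if the lowest eigenvalue is $-\Gamma^2$. In the latter case the lowest eigenvector, with $\alpha=0$, gives $w_*$. The remaining component is found by integrating $\frac{d}{dt}\langle u,w_I\rangle=-2\gamma g\langle u^3,w_R\rangle$. \epf

\subsection{Small deviations in three dimensions}

Lemma~\ref{lavg} covers only bounded times. The terms dropped in (\ref{avg}) can resonantly create pairs of atoms with radial energy of order $1/\lambda$, and we need to control this process. The point is that such atoms spend little time inside the cloud. We linearize (\ref{GP}) about $\Phi_*$:
\begin{equation}
i\partial_tv=(\lambda^{-1}H_z+h-\mu)v+\gamma u^2\big(2|\zeta|^2v+\zeta^2v^*\big). \label{lin}
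\end{equation}

\begin{lemma}\label{llin}
Assume (R2) and $\sigma>0$. The propagator of (\ref{lin}) from time $s$ to time $t$ has norm at most $C(1+t-s)$ on $X$, provided $0\le t-s\le c\lambda^{-1/10}$.
\end{lemma}

\pf \emph{Step 1: the axial average.} For $w=e^{i\tau H_z}v$, the last term of (\ref{lin}) becomes $\gamma u^2[M_1(\tau)w+M_2(\tau)w^*]$, where
\[
M_1=2e^{i\tau H_z}|\zeta|^2e^{-i\tau H_z},\qquad M_2=e^{i\tau H_z}\zeta^2e^{i\tau H_z}
\]
are uniformly bounded on $D$. Their matrix elements oscillate at the frequencies $e_j-e_k+\{0,\pm\Delta\}$ and $e_j+e_k-\{0,\Delta,2\Delta\}$. By (R2) and the discreteness of the spectrum, the nonzero frequencies satisfy $|\omega|\ge\nu'$ for some $\nu'>0$. Zero frequencies occur only on the diagonal of $M_1$ and in the block $j,k\le1$.

Replacing $M_i$ by its time average $\bar M_i$ therefore gives the two channels (\ref{chan}) for the modes $0$ and $1$, and
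\[
i\partial_tw_j=\big[h-\mu+2\gamma(pU_{0j}+qU_{1j})u^2\big]w_j,\qquad j\ge2 .
\]
The last operators are self-adjoint and differ from $h$ by uniformly bounded terms, so their flows are uniformly bounded on $\Sigma$. By Lemma~\ref{lchan}, the averaged propagator has norm at most $C(1+t-s)$ on $X$.

Choose a smooth function equal to $1/(i\omega)$ for $|\omega|\ge\nu'$. It and its derivative are square integrable, so it equals $\int\mathcal K(s)e^{i\omega s}ds$ with $\mathcal K$ integrable. Thus $\tilde M_i=M_i-\bar M_i$ has the primitive $\int\mathcal K(s)\tilde M_i(\tau+s)\,ds$, which is bounded on $D$ uniformly in $\tau$.

\emph{Step 2: fast radial motion.} Let $\Pi$ project onto $h\le K$, where $K\ge1$. We claim that
\begin{equation}
\int_0^{2\pi}\|u\,e^{\pm ith}(1-\Pi)f\|^2\,dt\le CK^{-1/2}\|f\|^2. \label{smooth}
\end{equation}
The normalized Hermite functions satisfy $\mathsf h_j(x)^2\le Cj^{-1/2}$ for $|x|\le\sqrt j$ and $j\ge1$~\cite{Askey}. Hence $\int \mathsf h_j^2/(1+x^2)\,dx\le C(1+j)^{-1/2}$. An eigenfunction of $h$ with eigenvalue $n+1$ has the form $f_n=\sum_jc_j\mathsf h_j(x)\mathsf h_{n-j}(y)$. For the part with $j\ge n/2$, use $u^2\le C/(1+x^2)$ and orthogonality in $y$. For the other part, exchange $x$ and $y$. This gives $\|uf_n\|^2\le C(n+1)^{-1/2}\|f_n\|^2$. Different $n$ are orthogonal under the time integral, and (\ref{smooth}) follows. It also holds for $D$-valued $f$, by expansion in a basis.

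\emph{Step 3: one unit of time.} Remove the evolution under $h-\mu$ as well. Let $\mathcal B(t)$ and $\bar{\mathcal B}(t)$ be the resulting exact and averaged generators. They are real-linear and uniformly bounded on $X$. We show that
\begin{equation}
Z(t)=\int_s^t(\mathcal B-\bar{\mathcal B})\,dt'\quad\text{satisfies}\quad\|Z(t)\|_{X\to X}\le C\lambda^{1/5}\quad(0\le t-s\le1). \label{Z}
\end{equation}
Conjugating by $h$ reduces this to bounding, on $L^2(\mathbb R^2;D)$, the time integrals of
\[
e^{it'(h-\mu)}\,b\,e^{\mp it'(h-\mu)}\otimes\tilde M_i(t'/\lambda),\qquad b=u^2+r,\quad r=[h,u^2]h^{-1}.
\]
The commutator is a first-order operator with smooth, rapidly decreasing coefficients, so $h^{1/2}r$ and $rh^{1/2}$ are bounded. Split $b=\Pi b\Pi+(1-\Pi)b+\Pi b(1-\Pi)$. For the first term, integrate by parts using the primitive from Step 1, which gives $C\lambda K$. In the other two terms, $r$ contributes $CK^{-1/2}$, and $u^2$ contributes $CK^{-1/4}$ by (\ref{smooth}) and the Cauchy-Schwarz inequality. Taking $K=\lambda^{-4/5}$ proves (\ref{Z}).

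Let $Y$ and $\bar Y$ be the propagators of $\mathcal B$ and $\bar{\mathcal B}$. Then
\[
Y(t,s)-\bar Y(t,s)=\int_s^t\bar Y(t,t')\,\dot Z(t')\,Y(t',s)\,dt' .
\]
Both propagators have bounded derivatives, so a further integration by parts bounds this difference by $C\lambda^{1/5}$ for $t-s\le1$.

\emph{Step 4: iteration.} Counting time from $s$,
\[
Y(n,0)=\bar Y(n,0)+\sum_{k=0}^{n-1}\bar Y(n,k+1)\,[Y-\bar Y](k+1,k)\,Y(k,0).
\]
Therefore $y_*=\max_{n\le T}\|Y(n,0)\|/(1+n)$ obeys $y_*\le C+C\lambda^{1/5}T^2y_*$. It is bounded if $T\le c\lambda^{-1/10}$ with $c$ small. \epf

\section{Results}

We first show that a miscible junction keeps its amplitude. For a two-mode state, define
\begin{equation}
F=\sum_{j=0,1}\langle\psi_j,L\psi_j\rangle+\frac{\gamma G}{2}\int(n_0+n_1-u^2)^2+\frac{\gamma S}{2pq}\int(qn_0-pn_1)^2 . \label{F}
\end{equation}
It vanishes for the rigid oscillation and is of second order in the deviation from it.

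\begin{theorem}\label{tstab}
Assume (R1) and $S>0$, and let $N$ be arbitrary. Let $\Phi(0)=\psi_0\varphi_0+\psi_1\varphi_1$ be normalized, with $\psi_j\in\Sigma$ nonzero. Then for every $T$,
\begin{equation}
\lim_{\lambda\to0}\ \min_{0\le t\le T}\mathcal A(t)\ \ge\ 2I\sqrt{N_0N_1}\left[1-\frac{F}{\kappa\min(N_0,N_1)}\right]. \label{bound}
\end{equation}
The right side is evaluated at $t=0$ and does not depend on $T$.
\end{theorem}

\pf By (\ref{S}),
\[
U_{00}n_0^2+4U_{01}n_0n_1+U_{11}n_1^2=G(n_0+n_1)^2+\frac{S}{pq}(qn_0-pn_1)^2 .
\]
Hence $F$ equals the energy of (\ref{avg}), minus $\mu(N_0+N_1)$, plus a constant. It is therefore conserved, and for $S>0$ all its terms are nonnegative. Let $\theta_j\in[0,\pi/2]$ be the angle between $\psi_j(t)$ and the line $\mathbb Cu$. The gap of $L$ gives
\[
\kappa\,(N_0\sin^2\theta_0+N_1\sin^2\theta_1)\le F
\]
at all times. Also $|\langle\psi_0,\psi_1\rangle|\ge\sqrt{N_0N_1}\cos(\theta_0+\theta_1)$. Finally,
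\[
1-\sin^2\theta_0-\sin^2\theta_1=\cos(\theta_0+\theta_1)\cos(\theta_0-\theta_1),
\]
which is at most $\cos(\theta_0+\theta_1)$ whenever it is positive. Lemma~\ref{lavg} now gives (\ref{bound}). \epf

The next result holds at small nonzero $\lambda$ and allows perturbations in all axial and radial modes.

\begin{theorem}\label{tlife}
Assume (R2) and $\sigma>0$. The latter holds for every $N$ if $S>0$. For sufficiently small $\lambda$ and $\delta$, every normalized initial state with $\|\Phi(0)-\Phi_*(0)\|_X\le\delta$ satisfies
\begin{equation}
|\eta(t)-\eta_*\cos(\Delta t/\lambda)|\le C\big(\delta^{2/3}+\lambda^{4/5}\big)
\end{equation}
for $0\le t\le T=c\min(\delta^{-1/3},\lambda^{-1/10})$.
\end{theorem}

\pf Write $\Phi=\Phi_*+e^{-i\mu t}v$. Then $v$ obeys (\ref{lin}) with two further terms on the right. One is $O(\|v\|_X^2)$ for $\|v\|_X\le1$. The other is
\[
\gamma u^3(|\zeta|^2-G)\zeta=\sum_{k=-1}^2e^{-ik\Delta\tau}R_k .
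\]
By the definition of $G$ and by (R1), $R_k$ has no component with $e_j=k\Delta$. So we may define
\[
v_1=-\lambda\sum_ke^{-ik\Delta\tau}(H_z-k\Delta)^{-1}R_k .
\]
Applying $i\partial_t-\lambda^{-1}H_z$ to $v_1$ reproduces the source term. Both $v_1$ and $hv_1$ are $O(\lambda)$ in $X$. Thus $v-v_1$ obeys (\ref{lin}) up to an error $O(\lambda+\|v-v_1\|_X^2)$.

Let $\mathcal D(t)$ be the maximum of $\|v-v_1\|_X$ on $[0,t]$. We may assume $T\ge1$. Lemma~\ref{llin} and Duhamel's formula give, as long as $\mathcal D\le\frac12$,
\[
\mathcal D\le C\big(T\delta+T^2\lambda+T^2\mathcal D^2\big).
\]
Now $T^2(T\delta+T^2\lambda)\le c^3+c^4\lambda^{3/5}$, which is small when $c$ is small. By continuity, $\mathcal D\le2C(T\delta+T^2\lambda)$ on all of $[0,T]$. This is $O(\delta^{2/3}+\lambda^{4/5})$. The relative populations of $\Phi$ and $\Phi_*$ differ by at most $2\|v\|$, which completes the proof. \epf

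For $\delta\le\lambda^{3/10}$ this guarantees of order $\lambda^{-11/10}$ Josephson periods. When $\sigma<0$, the lifetime is instead only logarithmic in the perturbation.

\begin{theorem}\label{tinst}
Assume (R1) and $\sigma<0$. There is $\varepsilon_*>0$ such that, for every sufficiently small $\delta$, some normalized initial state with $\|\Phi(0)-\Phi_*(0)\|_X\le C\delta$ satisfies
\begin{equation}
\lim_{\lambda\to0}\mathcal A(t_\delta)\le\eta_*-\varepsilon_*\quad\text{at a time}\quad t_\delta\le\Gamma^{-1}\ln(1/\delta).
\end{equation}
Moreover, $\sigma<0$ whenever
\begin{equation}
S<0\quad\text{and}\quad N\ge\frac{5\ell}{4a|S|}. \label{Nc}
\end{equation}
\end{theorem}

\pf Start from $w_G=0$ and $w_S=\delta w_*$, with $\|w_*\|_\Sigma=1$. Normalizing the state changes it by $O(\delta^2)$. Let $w=(w_G,w_S)$ be the deviation under the nonlinear equations (\ref{avg}). As long as $\|w(s)\|_\Sigma\le2\delta e^{\Gamma s}\le1$ for $s\le t$, Lemma~\ref{lchan} gives
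\[
\|w(t)-\delta e^{\Gamma t}(0,w_*)\|_\Sigma\le C\delta^2e^{\Gamma t}+C\int_0^te^{\Gamma(t-s)}\delta^2e^{2\Gamma s}ds\le C'\delta^2e^{2\Gamma t}.
\]
By continuity this holds up to the time $t_\delta$ at which $\delta e^{\Gamma t}$ reaches a small fixed number $\epsilon$.

The Gram determinant of $\psi_0,\psi_1$ is unchanged by the rotation to the two channels. At $t_\delta$ it equals
\begin{align*}
N_0N_1-|\langle\psi_0,\psi_1\rangle|^2&=\|u+w_G\|^2\|w_S\|^2-|\langle u+w_G,w_S\rangle|^2\\
&=\epsilon^2\big(\|w_*\|^2-|\langle u,w_*\rangle|^2\big)+O(\epsilon^3).
\end{align*}
The coefficient of $\epsilon^2$ is positive, and $N_0N_1=pq+O(\delta)$ is conserved. Fix $\epsilon$ small, then take $\delta$ small and apply Lemma~\ref{lavg}. This proves the first claim.

For the second, take the trial function $xu$ in (\ref{sigma}). Since $\langle xu,Lxu\rangle=\frac12$, we have $\sigma<0$ if $S<0$ and
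\begin{equation}
\gamma|S|\int\rho^2u^4>\tfrac12 . \label{trial}
\end{equation}
We bound this integral independently of $N$. Put $\beta=\gamma G$ and $m_2=\int\rho^2u^2$. The virial identity
\[
\int|\nabla u|^2+\beta\int u^4=m_2
\]
shows that $m_2$ equals the ground-state energy. A Gaussian trial state therefore gives $m_2^2\le1+\beta/2\pi$. The uncertainty relation $m_2\int|\nabla u|^2\ge1$ then yields
\[
m_2\int u^4\le(m_2^2-1)/\beta\le1/2\pi .
\]
By the Cauchy-Schwarz inequality, the disk $\rho^2<m_2/32$ holds at most $1/8$ of the atoms. By Chebyshev's inequality, the region $\rho^2>16m_2$ holds at most $1/16$. On the annulus between them $\int\rho^{-2}=\pi\ln512$, so
\[
\int\rho^2u^4\ge\frac{(13/16)^2}{\pi\ln512}>\frac1{10\pi}.
\]
Thus (\ref{trial}) holds if $\gamma|S|\ge5\pi$, which is (\ref{Nc}). \epf

An ordinary double well is immiscible. For $j=0,1$,
\[
2U_{01}-U_{jj}=\|\varphi_j^2\|^2+2\langle\varphi_j^2,\varphi_{1-j}^2-\varphi_j^2\rangle ,
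\]
so $S<0$ as soon as $\|\varphi_0^2-\varphi_1^2\|<\frac12\min_j\|\varphi_j^2\|$. This condition and (R1) both hold for well-separated wells. If each well is harmonic with oscillator length $\ell_w$, then $S\simeq-U_{00}/2\simeq-\ell/(4\sqrt{2\pi}\,\ell_w)$, and (\ref{Nc}) becomes $N\gtrsim12.5\,\ell_w/a$. As an illustration, take $^{87}$Rb with $a=5.7$ nm and $\ell_w=0.127\,\mu$m, the oscillator length of the $7.2$ kHz confinement considered in Ref.~\cite{Williams}. The result is about $280$ atoms, compared with the $10^3$ to $10^4$ used there. Flattening the trap further does not raise this number.

We now turn to our main result. Miscibility requires $U_{00}$ and $U_{11}$ to exceed $2U_{01}$, while large amplitude requires $|\varphi_1|\simeq\varphi_0$. These demands are compatible, because a narrow well can contribute strongly to a fourth power of the wave function while contributing little to its square.

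\begin{theorem}\label{tdesign}
For every $\eta_0<1$ there is an axial potential $W$, independent of $N$, that satisfies (R2), $S>0$, and $\eta_*>\eta_0$. Theorems~\ref{tstab} and~\ref{tlife} apply to this junction for every atom number.
\end{theorem}

\pf \emph{Step 1: a chain of wells.} Place a symmetric chain of adjacent wells of widths $\ell_k$ between hard walls. In well $k$, let $W=-\pi^2/2\ell_k^2+\epsilon V_k$. At the boundary $z_k$ between wells $k$ and $k+1$, put a barrier $(b_k/\epsilon)\,\delta(z-z_k)$. Let $\chi_k$ be the normalized positive sine function of well $k$. Its slope at the ends has magnitude $s_k=\sqrt2\pi\ell_k^{-3/2}$.

As $\epsilon\to0$ the wells decouple. The lowest eigenvalues, one for each well, tend to zero. Their eigenfunctions $\varphi$ are sinusoids in each well, and along subsequences they converge in $C^1$ there to combinations $\sum f_k\chi_k$. The jump condition gives
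\[
\varphi(z_k)=\epsilon\,(s_kf_k+s_{k+1}f_{k+1})/2b_k+o(\epsilon).
\]
For an eigenvalue $e$, Green's identity in well $k$ gives
\[
(e-\epsilon V_k)\langle\chi_k,\varphi\rangle=-\tfrac12s_k\,[\varphi(z_{k-1})+\varphi(z_k)].
\]
Hence $e/\epsilon$ and $f$ converge to the eigenvalues and eigenvectors of a symmetric tridiagonal matrix $\mathsf H$. Its off-diagonal elements are $-J_k=-s_ks_{k+1}/4b_k$, so its spectrum is simple. The $J_k>0$ can be chosen freely through the $b_k$, and the diagonal elements through the $V_k$.

\emph{Step 2: prescribing two modes.} Choose weights $m_k=m_{-k}>0$ and strictly increasing numbers $y_k=-y_{-k}$ with $\sum m_k=\sum m_ky_k^2=1$. Put $f_k=\sqrt{m_k}$ and define $J_k$ by
\begin{equation}
J_kf_kf_{k+1}(y_{k+1}-y_k)=\sum_{l>k}m_ly_l>0 . \label{J}
\end{equation}
Fix the diagonal of $\mathsf H$ by $\mathsf Hf=0$. Taking differences of (\ref{J}) shows that $\mathsf H(yf)=yf$. The vector $f$ is positive and $yf$ changes sign once, so these are the two lowest eigenvectors. Since $\int\chi_k^4=3/2\ell_k$, as $\epsilon\to0$ we obtain
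\begin{equation}
I\to\sum_km_k|y_k|,\qquad U_{ij}\to\frac32\sum_k\frac{m_k^2\,y_k^{2(i+j)}}{\ell_k}\quad(i,j\le1). \label{Ulim}
\end{equation}

\emph{Step 3: five wells.} For $0<d<1/3$, take
\begin{equation}
\begin{array}{llll}
\text{central well:}&m_0=2d,&y_0=0,&\ell_0=1/r,\\
\text{main wells:}&m_{\pm1}=(1-3d)/2,\quad&y_{\pm1}=\pm1,&\ell_{\pm1}=1,\\
\text{outer wells:}&m_{\pm2}=d/2,&y_{\pm2}=\pm\sqrt3,\quad&\ell_{\pm2}=1/r,
\end{array}
\end{equation}
with $r=(1-3d)^2/2d^2$. Both normalizations hold. In units of $\frac32(1-3d)^2$, the central, main, and outer contributions to (\ref{Ulim}) are
\begin{equation}
U_{00}=2+\tfrac12+\tfrac14=\tfrac{11}4,\qquad
U_{01}=0+\tfrac12+\tfrac34=\tfrac54,\qquad
U_{11}=0+\tfrac12+\tfrac94=\tfrac{11}4 .
\end{equation}
Thus $U_{00}=U_{11}>2U_{01}$ in the limit. For small $\epsilon$ we have $S>0$, and as $\epsilon\to0$,
\begin{equation}
p\to\tfrac12,\qquad \eta_*\to1-(3-\sqrt3)\,d . \label{main}
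\end{equation}
Fix $d$ and then $\epsilon$ so that $\eta_*>\eta_0$ and $S>0$.

\emph{Step 4: removing resonances.} The barriers and well depths shift the phase of a wave of wave number $k$ by $O(1/k)$. So $e_j={\rm const}\cdot(j+1)^2+O(1)$, and the level spacings tend to infinity. Condition (R2) therefore reduces to finitely many inequalities $e_j-e_k\ne e_1-e_0$, with $(j,k)\ne(1,0)$.

Add a small bounded even potential $\tilde W$ supported in the outer wells. To first order, the difference of the two sides changes by
\[
\int\tilde W\,(\varphi_j^2-\varphi_k^2-\varphi_1^2+\varphi_0^2)\,dz .
\]
Next to the hard wall, the $\varphi_j$ are nonzero sine functions of the distance from the wall, with distinct wave numbers. Their squares are therefore linearly independent, and none of these finitely many linear functionals of $\tilde W$ vanishes identically. Choose $\tilde W$ on which all of them are nonzero. A small multiple of it gives (R2) and preserves $S>0$ and $\eta_*>\eta_0$. \epf

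In this junction the three auxiliary wells together hold a fraction $3d$ of the atoms. As $d\to0$, almost the whole condensate moves between the two main wells.

A single auxiliary well already gives a large stable amplitude. For $0<d<\frac12$, take $m_0=1-d$, $m_{\pm1}=d/2$, and $y_{\pm1}=\pm d^{-1/2}$, with widths $\ell_{\pm1}=1$ and $\ell_0=1/r$, where $r=(1+d)/[2(1-d)]$. Then (\ref{Ulim}) gives
\[
U_{00}=U_{11}=\tfrac34>2U_{01}=\tfrac32d,\qquad \eta_*=\sqrt d .
\]
Step 4 applies unchanged. Table~\ref{tab} lists some values. The first row needs only three wells of equal width, with the central one lowered.

\begin{table}[h]
\caption{Junctions that are stable in the pancake limit for every atom number. Here $r$ is the width of a main well divided by that of an auxiliary well. The amplitudes are the limiting values for opaque barriers.}\label{tab}
\begin{tabular}{|c|cc|c|}
\hline
wells & $d$ & $r$ & $\eta_*$\\
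\hline\hline
3 & $1/3$ & $1$ & $0.577$\\
3 & $4/9$ & $1.3$ & $0.667$\\
5 & $1/6$ & $4.5$ & $0.789$\\
5 & $1/10$ & $24.5$ & $0.873$\\
5 & $1/20$ & $144.5$ & $0.937$\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}

A small aspect ratio removes the suppression of the Josephson amplitude, as found in Ref.~\cite{Williams}, but it does not by itself give a lasting oscillation. We have shown that the rigid oscillation is stable when the index $\sigma$ is positive and unstable when it is negative. An ordinary double well becomes unstable at an atom number bounded by (\ref{Nc}), whatever the (small) aspect ratio. A junction with $U_{00},U_{11}>2U_{01}$ has no such limit, and its amplitude can approach the largest possible value, $\eta=1$. The optimal condition is thus a pancake trap whose two lowest axial modes are miscible. It requires neither tight radial confinement, nor driving, nor a change of scattering length.

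Our results concern the zero-temperature GP equation in the regime where the tunnel splitting exceeds the mean-field energy. The aspect ratio needed depends on $N$ and $W$, and we have not computed it. We do not claim that the exponents in Theorem~\ref{tlife} are optimal. Theorem~\ref{tinst} proves a finite loss of amplitude, not complete decay. We have not treated $\sigma=0$, or junctions in which $U_{00}-2U_{01}$ and $U_{11}-2U_{01}$ differ in sign. The effects of thermal atoms and quantum fluctuations remain to be studied.

\end{document}
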